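\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ce}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Las}{Las}
\DeclareMathOperator{\FRAC}{FRAC}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\QSTAB}{QSTAB}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cone}{cone}

\title[Exactness of $\LS_+$ on Stable Set Polytopes]{Recognizing the Stable Set Polytopes on which\\ the Lov\'asz--Schrijver SDP Operator is Exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

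\begin{document}

\begin{abstract}
A graph is $\LS_+$-perfect if one round of the Lov\'asz--Schrijver SDP operator produces its stable set polytope. Characterizing these graphs has been an open problem since the operator was introduced. We show that recognizing them is coNP-complete, so that, unlike perfect graphs, they have no good characterization unless $\mathrm{NP}=\mathrm{coNP}$. More strongly, for every $\eps>0$ it is NP-hard to distinguish $\LS_+$-perfect graphs on $n$ vertices from graphs that need $n^{1-\eps}$ rounds of $\LS_+$, and as many levels of the Lasserre hierarchy. Hence, unless $\mathrm{P}=\mathrm{NP}$, the theta body is the only Lasserre level whose exactness can be tested in polynomial time. We also prove that $\LS_+$-perfect graphs are nearly perfect: their clique relaxation lies in twice their stable set polytope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

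Given a tractable relaxation of a hard optimization problem, one wants to know on which instances it is exact. For the stable set problem and the theta body the answer is complete. The theta body is exact precisely for perfect graphs~\cite{GLS}, and these can be recognized in polynomial time~\cite{CCLSV}. Much work has gone into finding a similar theory for stronger semidefinite relaxations. In this paper we determine how hard the recognition problem is for the first of them, and show that it stays hard at all higher levels.

We begin with notation. For a graph $G$ with vertex set $V$, the \emph{stable set polytope} $\STAB(G)$ is the convex hull of the incidence vectors $\chi_S$ of its stable sets. Two linear relaxations of it are
\begin{align*}
\FRAC(G)&\ce\set{x\in[0,1]^V: x_u+x_v\le 1 \text{ for every edge } uv},\\
\QSTAB(G)&\ce\set{x\in[0,1]^V: x(Q)\le 1 \text{ for every clique } Q},
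\end{align*}
where $x(U)\ce\sum_{v\in U}x_v$. The first is exact when $G$ is bipartite. We write $G\ominus v$ for the graph left after deleting $v$ and its neighbours. We write $\alpha(G)$, $\omega(G)$ and $\chi_f(G)$ for the stability number, clique number and fractional chromatic number.

For a convex set $P\subseteq[0,1]^V$, put $\cone(P)\ce\set{(\lambda,\lambda x):\lambda\ge0,\ x\in P}$, with the first coordinate indexed by $0$. Let $M(P)$ be the set of symmetric matrices $Y$, indexed by $\set0\cup V$, such that
\[
Ye_0=\diag(Y),\qquad Ye_v,\ Y(e_0-e_v)\in\cone(P)\quad\text{for all } v\in V.
\]
The operator of Lov\'asz and Schrijver~\cite{LS91} is
\[
\LS_+(P)\ce\set{x : Ye_0=(1,x)\text{ for some positive semidefinite } Y\in M(P)}.
\]
Let $\LS_+^k(G)$ be the result of applying it $k$ times to $\FRAC(G)$. The \emph{$\LS_+$-rank} $r_+(G)$ is the least $k$ with $\LS_+^k(G)=\STAB(G)$. A graph with $r_+(G)\le1$ is called \emph{$\LS_+$-perfect}.

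We also use the Lasserre hierarchy~\cite{Lasserre,Laurent}, whose levels for this problem are the theta bodies of~\cite{GPT}. For $t\ge1$, a \emph{$t$-functional} for $G$ is a linear functional $L$ on the polynomials of degree at most $2t$ in the variables $x_v$ such that $L(1)=1$ and
\[
L(p^2)\ge0,\qquad L\big((x_v^2-x_v)q\big)=0,\qquad L(x_ux_vq)=0 .
\]
Here $p$ is any polynomial of degree at most $t$, $q$ is any polynomial of degree at most $2t-2$, and the last condition is imposed for every edge $uv$. Let $\Las_t(G)$ be the set of the vectors $(L(x_v))_{v\in V}$, and let $r_{\Las}(G)$ be the least $t$ with $\Las_t(G)=\STAB(G)$. The set $\Las_1(G)$ is the theta body.

The largest possible $\LS_+$-rank is known. Lipt\'ak and Tun\c{c}el~\cite{LT03} proved that $r_+(G)\le|V|/3$, and Au and Tun\c{c}el~\cite{AT25} constructed graphs attaining this bound for every value of the rank. These extremal graphs are numerous and varied~\cite{AT26}.

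Less is known at the other end. Perfect graphs are $\LS_+$-perfect, and so are \emph{near-bipartite} graphs, in which every $G\ominus v$ is bipartite~\cite{LS91}. Bianchi, Escalante, Nasini and Tun\c{c}el~\cite{BENT} date the problem of characterizing $\LS_+$-perfect graphs combinatorially to 1990. They conjecture that these are the graphs all of whose facets have near-bipartite support. The conjecture has been confirmed for several classes, among them near-perfect graphs~\cite{BENT}, line graphs~\cite{ENW} and claw-free graphs~\cite{BENW}.

Our first result settles the complexity of the characterization problem.

\begin{theorem}\label{thm:conp}
Deciding whether a graph is $\LS_+$-perfect is $\mathrm{coNP}$-complete, even for triangle-free graphs of maximum degree at most $4$.
\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no structure or decomposition theorem can provide short certificates of $\LS_+$-perfection. This holds whether or not the conjecture of~\cite{BENT} is true. Membership in coNP also needs proof, since a semidefinite relaxation could a priori miss $\STAB(G)$ by a doubly exponentially small amount.

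The hardness in Theorem~\ref{thm:conp} does not come from a fine distinction between neighbouring ranks. One cannot even tell rank one from a rank close to the maximum $|V|/3$.

\begin{theorem}\label{thm:gap}
Fix $\eps\in(0,1)$, and consider triangle-free graphs $G$ of maximum degree at most $4$ on $n$ vertices.
\begin{itemize}
\item[(i)] It is NP-hard to distinguish the case $r_+(G)\le1$ from the case $r_{\Las}(G)\ge n^{1-\eps}+1$.
\item[(ii)] Under the Exponential Time Hypothesis, no polynomial-time algorithm distinguishes the case $r_+(G)\le1$ from the case $r_{\Las}(G)\ge n/(\log n)^{1+\eps}+1$.
\end{itemize}
\end{theorem}

Since $r_{\Las}(G)\le r_+(G)+1$ (Lemma~\ref{lem:las}), the two cases differ for both hierarchies at once.

\begin{corollary}\label{cor:levels}
Deciding whether $\LS_+^k(G)=\STAB(G)$ is $\mathrm{coNP}$-hard for every fixed $k\ge1$. Deciding whether $\Las_t(G)=\STAB(G)$ is $\mathrm{coNP}$-hard for every fixed $t\ge2$. Unless $\mathrm{P}=\mathrm{NP}$, neither $r_+$ nor $r_{\Las}$ can be approximated within a factor $n^{1-\eps}$ in polynomial time, for any $\eps>0$.
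\end{corollary}

The remaining cases, $k=0$ and $t=1$, are the recognition of bipartite graphs and of perfect graphs. So Corollary~\ref{cor:levels} completes the picture for both hierarchies.

Although they are hard to recognize, $\LS_+$-perfect graphs inherit the main features of perfect graphs up to a constant factor.

\begin{theorem}\label{thm:two}
If $G$ is $\LS_+$-perfect, then $\QSTAB(G)\subseteq 2\cdot\STAB(G)$. In particular,
\[
\chi_f(G)\le 2\,\omega(G)\qquad\text{and}\qquad |V|\le 2\,\alpha(G)\,\omega(G).
\]
\end{theorem}

The least dilation of $\STAB(G)$ that contains $\QSTAB(G)$ is the \emph{imperfection ratio} of Gerke and McDiarmid~\cite{GM}. Coulonges, P\^echer and Wagler~\cite{CPW} bounded it by $3/2$ for near-bipartite graphs, and $3/2$ cannot be lowered. We know of no earlier bound that holds for all $\LS_+$-perfect graphs.

The closest earlier hardness results concern linear systems. It is hard to decide whether a given polyhedron is integral~\cite{PY}, even for set covering systems~\cite{DFZ}. In our setting the input is only a graph, and the relaxation is a fixed semidefinite one. We do not prove or disprove the conjecture of~\cite{BENT}; see Section~\ref{sec5}.

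\subsection{Proof strategy overview and a roadmap}

For the hardness results, we take a sparse graph of linear Lasserre rank and replace each edge by a two-terminal gadget built from a Boolean formula. If the formula is satisfiable, each gadget contains an induced odd path between its terminals. The original graph then survives in subdivided form, and so does its rank. If the formula is unsatisfiable, the terminals of each gadget form an even pair. We show that gluing along even pairs creates no new facets, and that each gadget on its own is handled by one round of $\LS_+$.

For membership in coNP and for Theorem~\ref{thm:two}, we show that the validity of a \emph{facet} for $\LS_+(G)$ is governed by a system of linear inequalities. This develops the perturbation argument of Au and Tun\c{c}el~\cite[Section~3]{AT25}, who asked for further applications of it.

Section~\ref{sec2} treats even pairs and constructs the gadget. Section~\ref{sec3} contains the facts we need about the two hierarchies, including the linear criterion. The main theorems are proved in Section~\ref{sec4}, and Section~\ref{sec5} lists open problems.

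\section{Even pairs and their properties}\label{sec2}

Two distinct vertices form an \emph{even pair} of a graph if no induced path between them has an odd number of edges. The next lemma combines the exchange argument for even pairs, due to Fonlupt and Uhry~\cite{FU}, with the threshold rounding familiar from minimum cut problems.

\begin{lemma}\label{lem:glue}
Let $G$ be the union of subgraphs $B_1,\dots,B_p$, and let $T\subseteq V(G)$. Suppose that every vertex outside $T$ lies in exactly one $B_i$, and that every $B_i$ contains exactly two vertices of $T$, which form an even pair of $B_i$. If the restriction of $x$ to $B_i$ lies in $\STAB(B_i)$ for every $i$, then $x\in\STAB(G)$.
\end{lemma}

\begin{proof}
Fix $i$, and let $s,t$ be the two vertices of $T$ in $B_i$. Consider the probability distributions on stable sets of $B_i$ whose mean is the restriction of $x$. Choose one, $\mu_i$, that maximizes the probability of containing both $s$ and $t$.

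Suppose that the support of $\mu_i$ has a set $S$ containing $s$ but not $t$, and a set $S'$ containing $t$ but not $s$. The symmetric difference $S\triangle S'$ induces a bipartite subgraph of $B_i$ with $s$ and $t$ on opposite sides. Let $K$ be the vertex set of the component containing $s$. If $t\in K$, then a shortest $s$--$t$ path in this component is induced and odd. Hence $t\notin K$.

The sets $S\triangle K$ and $S'\triangle K$ are stable, and their incidence vectors sum to $\chi_S+\chi_{S'}$. The second contains both $s$ and $t$. Moving a little probability from $S,S'$ to these two sets contradicts the choice of $\mu_i$.

So, under $\mu_i$, one of the events ``$s$ is chosen'' and ``$t$ is chosen'' implies the other. The trace of the random stable set on $\set{s,t}$ is therefore distributed as $\set{v\in\set{s,t}:x_v\ge\theta}$, where $\theta$ is uniform on $[0,1]$.

Now draw a single $\theta$, and let $T_\theta\ce\set{v\in T:x_v\ge\theta}$. For each $i$, draw $S_i$ from $\mu_i$ conditioned on $S_i\cap T=T_\theta\cap V(B_i)$. Then $S_i$ has distribution $\mu_i$, and the union of all these sets meets $V(B_i)$ exactly in $S_i$. Every edge of $G$ lies in some $B_i$, so the union is stable. Its mean is $x$.
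\end{proof}

\begin{example}
The parity assumption is needed. If $G$ is a triangle and the $B_i$ are its three edges, then $x=(\frac12,\frac12,\frac12)$ lies in every $\STAB(B_i)$ but not in $\STAB(G)$. If each edge is replaced by a path with two edges, the lemma applies, and $G$ becomes a $6$-cycle.
\end{example}

Call a graph \emph{almost bipartite} if deleting some vertex leaves it bipartite. The following standard observation (see~\cite{LS91}) supplies the hypothesis of Lemma~\ref{lem:glue}.

\begin{lemma}\label{lem:almost}
If $B$ is an almost bipartite subgraph of $G$ and $x\in\LS_+(G)$, then the restriction of $x$ to $B$ lies in $\STAB(B)$.
\end{lemma}

\begin{proof}
Let $B-z$ be bipartite, and let $Y$ be a matrix witnessing $x\in\LS_+(G)$. The identity $Ye_0=Ye_z+Y(e_0-e_z)$ writes $x$ as a convex combination of points of $\FRAC(G)$ whose $z$-coordinate is $1$ or $0$. The corresponding faces of $\FRAC(B)$ are copies of $\FRAC(B\ominus z)$ and $\FRAC(B-z)$. Both are integral, because both graphs are bipartite.
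\end{proof}

Bienstock~\cite{Bienstock} proved that recognizing even pairs is coNP-complete. We need this for almost bipartite graphs. We borrow his idea of running the two halves of a path side by side, so that each stops the other from taking a shortcut. We apply it to the problem of paths avoiding forbidden pairs~\cite{GMO}.

Let $\varphi$ be a 3-CNF formula with $m$ clauses, in which every variable occurs. We first construct an acyclic digraph $D$ with a source $r$ and a sink $\tau$, each of degree one. Every other vertex is a \emph{fork} (indegree $1$, outdegree $2$), a \emph{merge} (indegree $2$, outdegree $1$), or \emph{plain} (both degrees $1$). Some plain vertices are grouped into disjoint pairs of \emph{partners}. A directed $r$--$\tau$ path is \emph{legal} if it contains no two partners.

\smallskip
\emph{Step 1.} For each variable $y$, take a fork joined to a merge by two parallel routes, labelled $y$ and $\neg y$. For each clause, take forks $f,f'$ and merges $g',g$, with arcs $f\to f'$ and $g'\to g$. Add one route from $f$ to $g$ and two from $f'$ to $g'$, and label these three routes by the literals of the clause. Connect all the blocks in series from $r$ to $\tau$. For each clause route, with label $\lambda$, place a new vertex on it and a new vertex on the variable route labelled $\neg\lambda$. Declare these two vertices partners.

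\smallskip
\emph{Step 2.} At each fork $c$, subdivide the outgoing arcs so that they begin with $c\to u$ and $c\to w'\to w$. At each merge $c$, subdivide the incoming arcs so that they end with $u\to c$ and $w\to w'\to c$. In both cases $u,w',w$ are new vertices, $u$ and $w$ are partners, and $w'$ has no partner.

\smallskip
\emph{Step 3.} Give colour $0$ to $r$, $\tau$, all forks, all merges and all vertices $w$. Give colour $1$ to all vertices $u$ and $w'$. Colour each pair from Step~1 with one $0$ and one $1$. Subdivide each arc whose ends have the same colour by a vertex of the other colour. This does not affect the arcs displayed in Step~2.

\smallskip
The digraph $D$ has $O(m)$ vertices. The ends of every arc have different colours, and so do any two partners. No $r$--$\tau$ path contains both vertices of a pair from Step~2, as it uses only one of the two arcs at $c$. Regard the literal on each chosen variable route as true. A legal path can use a clause route only if its label is true. Hence $D$ has a legal path if and only if $\varphi$ is satisfiable.

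Let $B_\varphi$ be the graph with two copies $v^1,v^2$ of each vertex $v$ of $D$, and the following edges:
\begin{itemize}
\item $v^iw^i$ for each arc $v\to w$ and each $i\in\set{1,2}$;
\item $v^iw^j$ for each pair of partners $v,w$ and all $i,j\in\set{1,2}$;
\item the edge $r^1r^2$.
\end{itemize}
Its \emph{terminals} are $\tau^1$ and $\tau^2$.

\begin{proposition}\label{prop:gadget}
The graph $B_\varphi$ has $O(m)$ vertices and maximum degree at most $4$. It is triangle-free and almost bipartite, and its terminals have degree one. The terminals form an even pair if and only if $\varphi$ is unsatisfiable.
\end{proposition}

\begin{proof}
The size and degree bounds follow from the construction. The colouring of $D$ is a proper $2$-colouring of $B_\varphi$ without the edge $r^1r^2$. So $B_\varphi-r^1$ is bipartite. Since $r^1$ and $r^2$ have no common neighbour, $B_\varphi$ has no triangle.

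Suppose that $\Pi$ is a legal path in $D$. Its two copies and the edge $r^1r^2$ form an odd path between the terminals. An edge between partners cannot be a chord, as $\Pi$ is legal. Neither can the copy of an arc. Indeed, an unused arc with its tail on $\Pi$ leaves a fork, so its head has indegree one and is not on $\Pi$. Thus the path is induced.

Conversely, let $P$ be an induced odd path between the terminals. The terminals have the same colour, so $P$ uses $r^1r^2$. Deleting this edge leaves two paths $P_1$ and $P_2$, where $P_i$ starts at $r^i$ and ends at a terminal. Since $P$ is induced,
\begin{equation}\label{eq:sep}
r^1r^2\text{ is the only edge of } B_\varphi \text{ between } P_1 \text{ and } P_2 .
\end{equation}
Let $\Pi$ be a longest directed path from $r$ such that, for $i=1,2$, the path $P_i$ begins with the $i$-th copy of $\Pi$. A copy of the partner of a vertex $v\in\Pi$ is adjacent to both $v^1\in P_1$ and $v^2\in P_2$. By~\eqref{eq:sep},
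\begin{equation}\label{eq:partner}
P\text{ contains no copy of a partner of a vertex of }\Pi .
\end{equation}
In particular, it suffices to show that $\Pi$ ends at $\tau$, for then $\Pi$ is legal.

Suppose that $\Pi$ ends at $c\ne\tau$. Then $c^i$ has a successor on $P_i$, which by~\eqref{eq:partner} is the $i$-th copy of an out-neighbour of $c$ or of an unused in-neighbour of $c$. The latter can happen only if $c$ is a merge. Let $u,w',w$ be its vertices from Step~2. If $\Pi$ arrives through $w$ and $w'$, then $u^i$ is excluded by~\eqref{eq:partner}. If $\Pi$ arrives through $u$ and $P_i$ continues to $(w')^i$, then it must go on to $w^i$, because $(w')^i$ has degree two. This also contradicts~\eqref{eq:partner}.

So each $P_i$ continues to an out-neighbour of $c$. If these out-neighbours differ, then $c$ is a fork, one path $P_i$ contains $u^i$, and the other path $P_j$ contains $(w')^j$ and hence $w^j$. The edge $u^iw^j$ contradicts~\eqref{eq:sep}. Thus both paths continue to the same out-neighbour, contrary to the choice of $\Pi$.
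\end{proof}

\section{Structural results for $\LS_+$- and Lasserre relaxations}\label{sec3}

We first recall how the two hierarchies compare~\cite{Laurent}, with a short proof in our notation.

\begin{lemma}\label{lem:las}
For every $t\ge0$ we have $\Las_{t+1}(G)\subseteq\LS_+^t(G)$. Hence $r_{\Las}(G)\le r_+(G)+1$.
\end{lemma}

\begin{proof}
For $t=0$, apply a $1$-functional to $x_v^2$, to $(1-x_v)^2$, and to $(1-x_u-x_v)^2$ for edges $uv$.

For $t\ge1$, let $L$ be a $(t+1)$-functional. Put $x_0\ce1$ and $Y_{uv}\ce L(x_ux_v)$. This matrix is positive semidefinite and satisfies $Ye_0=\diag(Y)$. Let $f$ be $x_v$ or $1-x_v$, so that $L(fp^2)=L((fp)^2)\ge0$ whenever $\deg p\le t$. If $L(f)>0$, then $q\mapsto L(fq)/L(f)$ is a $t$-functional. If $L(f)=0$, then $L(fx_u)=0$ for all $u$ by the Cauchy--Schwarz inequality. By induction, $Ye_v$ and $Y(e_0-e_v)$ lie in $\cone(\LS_+^{t-1}(G))$.
\end{proof}

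Next we need sparse graphs of linear Lasserre rank. We obtain them in the usual way from parity constraints, as in~\cite{Schoenebeck}. Let $X$ be a cubic graph, and give each edge $e$ a $0,1$ variable $y_e$. The \emph{Tseitin system} of $X$ requires the sum of the three variables at a node to be odd at one specified node and even at all others. It has no solution. Let $g_w$ be the multilinear polynomial in the three variables at $w$ that equals $0$ when the requirement at $w$ holds and $1$ otherwise.

\begin{theorem}[Grigoriev~\cite{Grigoriev}]\label{thm:grig}
For every $\eta>0$ there is $c_0>0$ with the following property. Let $X$ be a cubic graph on $N$ nodes in which every set $W$ of at most $N/2$ nodes is left by at least $\eta|W|$ edges. Then there is a linear functional $L$ on the polynomials in $y$ of degree at most $c_0N$ such that
\[
L(1)=1,\qquad L(p^2)\ge0,\qquad L\big((y_e^2-y_e)q\big)=0,\qquad L(g_wq)=0
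\]
whenever the argument has degree at most $c_0N$.
\end{theorem}

\begin{lemma}\label{lem:hard}
There is $c>0$ such that, for every sufficiently large even $N$, one can construct in time polynomial in $N$ a $9$-regular graph $H_N$ on $4N$ vertices with $r_{\Las}(H_N)\ge cN$.
\end{lemma}

\begin{proof}
For some fixed $\eta>0$, a graph $X$ as in Theorem~\ref{thm:grig} can be constructed in polynomial time for every large even $N$~\cite{Alon}. The vertices of $H_N$ are the pairs $(w,\beta)$, where $\beta$ is one of the four assignments to the edges at $w$ that satisfy the requirement at $w$. Two vertices are adjacent if their assignments disagree on some edge. This graph is $9$-regular. A stable set of size $N$ would give a solution of the Tseitin system, so $\alpha(H_N)<N$.

Replace the variable $x_{(w,\beta)}$ by the product of three factors $y_e$ or $1-y_e$ that indicates $\beta$. Composing this substitution with the functional of Theorem~\ref{thm:grig} gives a $t$-functional for $H_N$ whenever $6t\le c_0N$. The four products at $w$ sum to $1-g_w$. So the resulting point of $\Las_t(H_N)$ has coordinate sum $N$, and it lies outside $\STAB(H_N)$.
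\end{proof}

Odd subdivision of an edge cannot decrease the $\LS_+$-rank~\cite{LT03}, and neither can stretching a vertex~\cite{LT03,AT25}. We need a version of these facts for the Lasserre rank. Call $G'$ an \emph{expansion} of $H$ if each of its vertices can be labelled by $x_v$ or $1-x_v$, with $v\in V(H)$, so that the following hold.
\begin{itemize}
\item[(E1)] The ends of each edge are labelled either by $x_v$ and $1-x_v$, in which case the edge is \emph{rigid}, or by $x_u$ and $x_v$ with $uv\in E(H)$.
\item[(E2)] For each $v$, the vertices labelled $x_v$ or $1-x_v$ form a nonempty set that is connected by rigid edges.
\item[(E3)] For each $uv\in E(H)$, some edge has ends labelled $x_u$ and $x_v$.
\end{itemize}

\begin{lemma}\label{lem:expand}
If an induced subgraph $G'$ of $G$ is an expansion of $H$, then $r_{\Las}(G)\ge r_{\Las}(H)$.
\end{lemma}

\begin{proof}
Suppose that $\Las_t(G)=\STAB(G)$, and let $L$ be a $t$-functional for $H$. Substitute for each variable of $G'$ its label, and $0$ for all other variables of $G$. By (E1), composing this substitution with $L$ gives a $t$-functional for $G$. Its point $x'$ is a convex combination of stable sets of $G$.

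The point $x'$ vanishes outside $G'$ and has sum $1$ on each rigid edge. So every stable set $S$ in the combination lies in $G'$ and contains exactly one end of each rigid edge. By (E2), $\chi_S$ is obtained by evaluating the labels at some $z\in\set{0,1}^{V(H)}$. By (E3), $z$ is the incidence vector of a stable set of $H$. The same convex combination of the vectors $z$ equals $(L(x_v))_{v}$, which therefore lies in $\STAB(H)$.
\end{proof}

We now turn to the linear criterion. Let $G$ have $n\ge1$ vertices. The cone $M(\FRAC(G))$ is described by the equation $Ye_0=\diag(Y)$ and $O(n^3)$ linear inequalities $h(Y)\ge0$. Let $a^\top x\le b$, with $b>0$, define a facet of $\STAB(G)$. A \emph{root} is a stable set $R$ with $a(R)=b$. Put
\[
Y_R\ce\begin{bmatrix}1\\ \chi_R\end{bmatrix}\begin{bmatrix}1\\ \chi_R\end{bmatrix}^\top,
\qquad
\sigma\ce\begin{bmatrix}b\\ -a\end{bmatrix}.
\]
Call $h$ \emph{tight} if $h(Y_R)=0$ for every root $R$.

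The next result says that, near the facet, positive semidefiniteness amounts to the single linear inequality $\sigma^\top Y\sigma\ge0$. The idea of perturbing a sum of the matrices $Y_R$ is taken from~\cite{AT25}.

\begin{proposition}\label{prop:linear}
The following are equivalent.
\begin{itemize}
\item[(i)] The inequality $a^\top x\le b$ is not valid for $\LS_+(G)$.
\item[(ii)] There is a symmetric matrix $Z$ with $Ze_0=\diag(Z)$ such that $h(Z)\ge0$ for all tight $h$, $\sigma^\top Z\sigma\ge0$, and $\sigma^\top Ze_0<0$.
\item[(iii)] There is a positive semidefinite $Y\in M(\FRAC(G))$ with $Y_{00}=1$ and $\sigma^\top Ye_0<0$, whose entries are rational and have encoding length polynomial in $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i). A matrix witnessing (i) satisfies (ii). It remains to show that (ii) implies (iii).

We may scale $(a,b)$ to coprime integers. These have encoding length polynomial in $n$, since they define a facet of a $0,1$ polytope. The system in (ii) is homogeneous, so it has an integer solution of polynomial encoding length with $\sigma^\top Ze_0\le-b-1$. The matrix $e_0e_0^\top$ lies in $M(\FRAC(G))$. After adding it to $Z$, we still have $h(Z)\ge0$ for all tight $h$, and now
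\[
\sigma^\top Z\sigma>0,\qquad \sigma^\top Ze_0<0 .
\]

Choose $n$ affinely independent roots. For each $h$ that is not tight, choose also a root $R$ with $h(Y_R)>0$. Let $Y_0$ be the sum of the matrices $Y_R$ over these $O(n^3)$ roots. Then $Y_0$ is positive semidefinite, and its kernel is spanned by $\sigma$.

Consider $Y(\delta)\ce Y_0+\delta Z$ for small $\delta>0$. It is positive definite on $\sigma^\perp$. The Schur complement of this block, in the direction $\sigma$, is $\delta\,\sigma^\top Z\sigma-O(\delta^2)>0$. So $Y(\delta)$ is positive definite. Moreover, $h(Y(\delta))=\delta h(Z)\ge0$ for tight $h$, and $h(Y(\delta))>0$ for all other $h$.

The leading principal minors of $Y(\delta)$ and the values $h(Y(\delta))$ for non-tight $h$ are polynomials in $\delta$. They have degree at most $n+1$ and integer coefficients of polynomial encoding length, and they are positive for all small $\delta>0$. By Cauchy's bound on the smallest nonzero root of a polynomial, they are all positive at $\delta=2^{-p(n)}$ for a fixed polynomial $p$. Finally, $\sigma^\top Y(\delta)e_0=\delta\,\sigma^\top Ze_0<0$. Dividing $Y(\delta)$ by its $00$-entry proves (iii).
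\end{proof}

\section{Hardness of exactness and implications}\label{sec4}

We now combine the gadget of Section~\ref{sec2} with the graphs of Lemma~\ref{lem:hard}.

\begin{proposition}\label{prop:reduction}
There are constants $c,C>0$ with the following property. Given a 3-CNF formula $\varphi$ with $m\ge1$ clauses and a sufficiently large even $N$, one can construct, in time polynomial in $m$ and $N$, a triangle-free graph $G$ of maximum degree at most $4$ with $N\le|V(G)|\le CmN$ such that:
\begin{itemize}
\item[(i)] if $\varphi$ is unsatisfiable, then $r_+(G)\le1$;
\item[(ii)] if $\varphi$ is satisfiable, then $r_{\Las}(G)\ge cN$.
\end{itemize}
\end{proposition}

\begin{proof}
For each vertex $v$ of $H_N$, take a path $Q_v$ on $17$ vertices. Its nine vertices in odd positions will be terminals, and we assign one of them to each edge of $H_N$ at $v$. For each edge $uv$ of $H_N$, take a new copy of $B_\varphi$, and identify its two terminals with the vertices of $Q_u$ and $Q_v$ assigned to $uv$. Let $G$ be the resulting graph, and let $T$ be its set of terminals.

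The \emph{pieces} of $G$ are the copies of $B_\varphi$ and the three-vertex paths between consecutive terminals on the paths $Q_v$. Every vertex outside $T$ lies in exactly one piece. Terminals have degree at most $3$ and are pairwise nonadjacent. It follows that any triangle would lie within a piece, so there is none. The bounds on degree and size follow from Proposition~\ref{prop:gadget}.

Suppose that $\varphi$ is unsatisfiable. By Proposition~\ref{prop:gadget}, every piece is almost bipartite, and its two terminals form an even pair. Let $x\in\LS_+(G)$. By Lemma~\ref{lem:almost}, the restriction of $x$ to each piece lies in the stable set polytope of that piece. Lemma~\ref{lem:glue} gives $x\in\STAB(G)$, which proves (i).

Suppose that $\varphi$ is satisfiable. In each copy of $B_\varphi$, choose an induced odd path between the terminals. These paths and the paths $Q_v$ form an induced subgraph $G'$ of $G$. Label the vertices of $Q_v$ alternately by $x_v$ and $1-x_v$, so that its terminals receive $x_v$. For an edge $uv$, let the chosen path be $p_0,p_1,\dots,p_{2j+1}$, with $p_0\in Q_u$ and $p_{2j+1}\in Q_v$. Label $p_1,\dots,p_{2j}$ alternately by $1-x_u$ and $x_u$. The last edge of this path then has ends labelled $x_u$ and $x_v$, and its other edges are rigid. So $G'$ is an expansion of $H_N$, and (ii) follows from Lemmas~\ref{lem:hard} and~\ref{lem:expand}.
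\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For (i), apply Proposition~\ref{prop:reduction} with $N$ the least even integer that is at least $m^{2/\eps}$ and at least a large constant depending on $\eps$. The construction takes time polynomial in $m$. Since $n\le CN^{1+\eps/2}$, we have $n^{1-\eps}=O(N^{1-\eps/2})$, and so $n^{1-\eps}+1\le cN$.

For (ii), let $N$ be the least even integer with $\log_2N\ge m^{1/(1+\eps/2)}$. Then
\[
\frac{n}{(\log n)^{1+\eps}}\le\frac{CmN}{(\log N)^{1+\eps}}=o(N),
\]
so the second case of (ii) holds for satisfiable formulas when $m$ is large. A polynomial-time algorithm would therefore decide $\varphi$ in time $2^{o(m)}$. By the sparsification lemma~\cite{IPZ}, this contradicts the Exponential Time Hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
By Lemma~\ref{lem:las}, the first case of Theorem~\ref{thm:gap}(i) has $r_+\le1$ and $r_{\Las}\le2$. In the second case both ranks are at least $n^{1-\eps}$. The reduction allows us to take $n$ larger than any given constant, and $\eps$ is arbitrary, so all the claims follow.
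\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
Hardness follows from Theorem~\ref{thm:gap}(i) and Lemma~\ref{lem:las}. For membership in coNP, we give a short certificate that $G$ is not $\LS_+$-perfect. Padding a matrix with zeros shows that induced subgraphs of $\LS_+$-perfect graphs are $\LS_+$-perfect. We also use the fact that a linear function can be maximized over $\LS_+(G)$ in polynomial time, up to any prescribed additive error~\cite{LS91,GLS}.

The certificate consists of an induced subgraph $G'$, a nonnegative integer vector $a$, a positive integer $b$, and a rational matrix $Y$. The verifier makes two checks.
\begin{itemize}
\item[(a)] The matrix $Y$ is positive semidefinite, lies in $M(\FRAC(G'))$, and satisfies $Ye_0=(1,x)$ with $a^\top x>b$.
\item[(b)] For each vertex $v$ of $G'$, the maximum of $a$ over $\LS_+(G'\ominus v)$, computed with error at most $\frac14$, is at most $b-a_v+\frac12$. (The maximum is $0$ if $G'\ominus v$ has no vertices.)
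\end{itemize}
If (b) holds, then every stable set of $G'$ containing $v$ has weight at most $b+\frac34$, and hence at most $b$. So $a^\top x\le b$ is valid for $\STAB(G')$. Together with (a), this shows that $G'$, and therefore $G$, is not $\LS_+$-perfect.

Conversely, suppose that $G$ is not $\LS_+$-perfect, and let $G'$ be a minimal induced subgraph that is not. Some facet of $\STAB(G')$ is violated by $\LS_+(G')$. It is not a nonnegativity constraint, so it can be written as $a^\top x\le b$ with $a\ge0$ and $b>0$ integral and of polynomial encoding length. Proposition~\ref{prop:linear}(iii) supplies $Y$ for check (a). By minimality, $\LS_+(G'\ominus v)=\STAB(G'\ominus v)$ for every $v$, and the maximum of $a$ over this set is at most $b-a_v$. So check (b) succeeds as well.
\end{proof}

\subsection{The imperfection ratio of $\LS_+$-perfect graphs}

We now apply Proposition~\ref{prop:linear} to an explicit matrix. For $v\in U\subseteq V$, let $U\ominus v$ be the set of vertices of $U\setminus\set v$ that are not adjacent to $v$.

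\begin{lemma}\label{lem:sparse}
Let $a^\top x\le1$, with $a\ge0$, define a facet of $\STAB(G)$, and suppose that it is valid for $\LS_+(G)$. Then every $U\subseteq V$ with $a(U)>3$ contains a vertex $v$ with
\[
a(U\ominus v)\le 2-2a_v .
\]
\end{lemma}

\begin{proof}
Suppose not. Then
\[
q\ce\sum_{v\in U}a_v\left(a_v+\tfrac12\,a(U\ominus v)\right)>a(U).
\]
Choose $\gamma$ with $\max\set{3,\,2a(U)-q}\le\gamma<a(U)$. Define a symmetric matrix $Z$ by
\[
Z_{00}\ce\gamma,\qquad Z_{0v}=Z_{vv}\ce1\quad(v\in U),\qquad Z_{uv}\ce\tfrac12\quad(v\in U,\ u\in U\ominus v),
\]
with all other entries zero.

We check that $Z\in M(\FRAC(G))$. For $v\notin U$, the column $Ze_v$ is zero. For $v\in U$, it equals $1$ at $0$ and at $v$, vanishes on the neighbours of $v$, and is at most $\frac12$ elsewhere. For every $v$, the vector $Z(e_0-e_v)$ has $0$-entry at least $2$, and its other entries lie in $[0,1]$. So all these vectors lie in $\cone(\FRAC(G))$.

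With $\sigma=(1,-a)$, we have
\[
\sigma^\top Z\sigma=\gamma-2a(U)+q\ge0,\qquad \sigma^\top Ze_0=\gamma-a(U)<0 .
\]
By Proposition~\ref{prop:linear}, the facet is not valid for $\LS_+(G)$, a contradiction.
\end{proof}

The next statement concerns a single facet, and does not require $G$ to be $\LS_+$-perfect.

\begin{proposition}\label{prop:cover}
If $a$ is as in Lemma~\ref{lem:sparse}, then $a^\top y\le2$ for every $y\in\QSTAB(G)$.
\end{proposition}

\begin{proof}
A \emph{cover} of $U\subseteq V$ is an assignment of nonnegative weights, summing to $2$, to the cliques contained in $U$ (the empty clique included), such that the cliques containing any $v\in U$ have total weight exactly $a_v$. A cover of $V$ proves the claim. We show by induction on $|U|$ that every $U$ has a cover.

Suppose first that $a(U)\le3$. The extreme points of $\FRAC(G[U])$ have entries in $\set{0,\frac12,1}$~\cite{NT}, and the entries equal to $1$ form a stable set $S$. So the maximum of $a$ over $\FRAC(G[U])$ is at most $\frac12(a(U)+1)\le2$. By linear programming duality, there are weights on edges and single vertices, of total at most $2$, that cover each $v\in U$ at least $a_v$ times. Moving excess weight to subcliques and padding with the empty clique gives a cover.

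Now suppose that $a(U)>3$. Take $v$ from Lemma~\ref{lem:sparse} and a cover of $U\setminus\set v$. The cliques that meet $U\ominus v$ have total weight at most $a(U\ominus v)\le2-a_v$. So cliques of total weight at least $a_v$ consist of neighbours of $v$. Moving weight $a_v$ from these cliques $Q$ to the cliques $Q\cup\set v$ gives a cover of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Every facet of $\STAB(G)$ other than a nonnegativity constraint has the form $a^\top x\le1$ with $a\ge0$, and it is valid for $\LS_+(G)$. By Proposition~\ref{prop:cover}, $y/2\in\STAB(G)$ for every $y\in\QSTAB(G)$. Take $y$ with all entries $1/\omega(G)$. Writing $y/2$ as a convex combination of stable sets gives $\chi_f(G)\le2\omega(G)$. Summing its entries gives $|V|\le2\alpha(G)\omega(G)$.
\end{proof}

\begin{example}\label{ex:antiweb}
For $k\ge2$, place $3k-1$ vertices on a circle, and join two of them when their circular distance is at least $k$. This antiweb is near-bipartite, and hence $\LS_+$-perfect. It has $\alpha=k$ and $\omega=2$. So the factor $2$ in Theorem~\ref{thm:two} cannot be replaced by any number less than $3/2$.
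\end{example}

\section{Future research directions}\label{sec5}

We close with some questions that our results leave open.

\begin{problem}
Does every facet of an $\LS_+$-perfect graph have near-bipartite support, as conjectured in~\cite{BENT}?
\end{problem}

Theorem~\ref{thm:conp} shows that such a description could not be tested efficiently, but it does not bear on whether the description is correct. Proposition~\ref{prop:linear} removes semidefinite programming from the question. It would suffice to solve the linear system in its part~(ii) for every facet whose support is not near-bipartite. We have not been able to do this in general.

\begin{problem}
What is the supremum of the imperfection ratio over $\LS_+$-perfect graphs?
\end{problem}

By Theorem~\ref{thm:two} and Example~\ref{ex:antiweb}, it lies between $3/2$ and $2$. In view of~\cite{CPW}, a value above $3/2$ would refute the conjecture of~\cite{BENT}.

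\begin{problem}
For fixed $k\ge2$, is the problem of deciding whether $r_+(G)\le k$ in $\mathrm{coNP}$?
\end{problem}

The proof of Proposition~\ref{prop:linear} uses the fact that $Y_0$ has a one-dimensional kernel. In later rounds one meets faces of smaller dimension, where genuine semidefinite constraints remain.

\begin{problem}
Can the graphs with $r_+(G)=|V(G)|/3$ be recognized in polynomial time?
\end{problem}

Au and Tun\c{c}el~\cite{AT25} ask for a characterization of these graphs. Theorem~\ref{thm:gap}(ii) comes within a factor $(\log n)^{1+\eps}$ of their rank, but our gadgets add too many vertices to reach it.

\end{document}
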